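# A short, self-contained proof of the recovery theorem for adaptive compressive outlier sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Haupt showed that the outlier columns of an otherwise low-rank matrix can be located from few adaptive linear measurements. Their proof relies on the Outlier Pursuit theorem of Xu, Caramanis and Sanghavi, on subspace embedding theorems, and on restricted isometry theory. We give a short proof that uses none of these and quotes no result beyond elementary linear algebra and probability. Outlier Pursuit is analysed by two direct modifications of a minimizer. A single second-moment computation handles both measurement matrices. Every constant of the original theorem is kept or improved. The printed theorem omits a necessary lower bound on the regularization parameter. We supply this bound and show that it is sharp within a factor of two.

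## 1. The problem and previous results

We write $|x|$ for the Euclidean norm and $X_i$ for the $i$th column of a matrix $X$. The submatrix with columns in $I$ is $X_I$, and $\operatorname{col}X$ is the column space. The nuclear norm is $\|X\|_*$, and $\|X\|_{1,2}=\sum_i|X_i|$. Logarithms are natural.

**The model.** Let $M=L+C\in\mathbb R^{n_1\times n}$. The matrix $L$ has rank $r\ge1$, column space $\mathcal L$, and $n_L$ nonzero columns. The nonzero columns of $C$ form the outlier set $O$, of size $k\ge1$. For $i\in O$ we have $L_i=0$ and $C_i\notin\mathcal L$. The outliers are otherwise arbitrary.

Let $L=U\Sigma V^{\top}$ be a compact singular value decomposition (SVD), and put $v_i=V^\top e_i$. The numbers $|v_i|^2$ are the *leverage scores* of $L$. Incoherence with parameter $\mu$ means that
$$|v_i|^2\le\rho:=\mu r/n_L\qquad\text{for all }i.$$

**The measurements.** Call a vector $z$ *good* for a matrix $B$ if
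$$\tfrac34|z|^2\le|Bz|^2\le\tfrac54|z|^2 .$$
The following objects are drawn independently.

- Matrices $\Phi\in\mathbb R^{m\times n_1}$ and $A\in\mathbb R^{p\times n}$ with the distributional Johnson–Lindenstrauss property. We use it only at distortion $1/4$: a fixed vector fails to be good with probability at most $2e^{-mf}$ for $\Phi$, and at most $2e^{-pf}$ for $A$. Here $f>0$ is the constant $f(1/4)$ of [1].
- A row vector $\phi\in\mathbb R^{1\times m}$ with i.i.d. continuously distributed entries.
- A set $S\subseteq[n]$ that contains each index independently with probability $\gamma$.

**The algorithm (ACOS).**

1. Measure $Y=\Phi M_S$, and find a minimizer $(X,E)$ of *Outlier Pursuit*:
$$\min\ \|X\|_*+\lambda\|E\|_{1,2}\quad\text{subject to}\quad X+E=Y.\tag{OP}$$
2. Let $P$ be the orthogonal projector onto $(\operatorname{col}X)^\perp$, and let $x=(\phi P\Phi M)^\top$. Measure $Ax$. Output the support of a minimizer of $\|z\|_1$ subject to $Az=Ax$.

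We say that ACOS *succeeds* if, whichever minimizers are chosen, it outputs $O$ and takes at most $\frac32\gamma mn+p$ scalar measurements.

**The theorem of Li and Haupt.** The main theorem of [1] assumes that $\delta\in(0,1)$ and
$$k\le\frac{n}{40(1+121r\mu)},\tag{1}$$
$$\gamma\ge\max\Big\{\frac1{20},\ \frac{200\log(5/\delta)}{n_L},\ \frac{24\log(10/\delta)}{n},\ 10\rho\log\frac{5r}{\delta}\Big\},\tag{2}$$
$$mf\ge5(r+1)+\log k+\log(2/\delta),\tag{3}$$
$$pf\ge11k+2k\log(n/k)+\log(2/\delta).\tag{4}$$
It asserts that ACOS succeeds with probability at least $1-3\delta$ when $\lambda=3/(7\sqrt K)$, where $K$ is any upper bound on $k$.

**Earlier proofs.** The core of the proof in [1] is the following theorem of Xu, Caramanis and Sanghavi [2]. Suppose the inlier columns have leverage scores at most $\rho'$, there are at most $K$ outliers, and $K\rho'\le9/121$. Then (OP) with $\lambda=3/(7\sqrt K)$ recovers the inlier subspace. The proof in [2] introduces an oracle problem and constructs a dual certificate for its solution.

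Li and Haupt [3] and Rahmani and Atia [4] later reduced the number of sampled columns. Li and Haupt [5] also treated noise, assuming there that $n_L=n-k$. The analyses of Outlier Pursuit in [4, 5] again build on [2], and the comparison in [6] still lists $9/121$ as its constant for arbitrary outliers. I know of no earlier proof of the ACOS theorem that avoids [2].

## 2. What is new

**Theorem 1.** *Let $\delta\in(0,1)$. Assume (3) and*
$$\gamma\ge10\rho\log\frac{5r}{\delta},\qquad pf\ge5k+2k\log\frac nk+\log\frac2\delta .$$
*Then, for every $\lambda>0$ with*
$$\frac{2\rho}{\gamma}\le\lambda^2<\frac1k,$$
*ACOS succeeds with probability at least $1-3\delta$.*

**Corollary 2 (the Li–Haupt theorem).** *Assume (1)–(4), and let $\lambda=3/(7\sqrt K)$, where $K\ge k$ and*
$$K\le\frac9{98}\cdot\frac\gamma\rho.\tag{5}$$
*Then ACOS succeeds with probability at least $1-3\delta$.*

*Condition (5) is automatic if $K$ obeys the bound (1) and $M$ has no zero columns. More generally, it is automatic if $K$ obeys (1) and $n_L\ge n/22$.*

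*Proof.* We have $\lambda^2k\le9/49<1$, and (5) is equivalent to $\lambda^2\ge2\rho/\gamma$. So Theorem 1 applies. If $n_L\ge n/22$, then $\gamma\ge1/20$ gives
$$\frac{9\gamma}{98\rho}\ge\frac{9n}{98\cdot20\cdot22\,r\mu}>\frac{n}{4840\,r\mu}>\frac n{40(1+121r\mu)}.$$
If $M$ has no zero columns, then $n_L=n-k\ge n/22$ by (1). ∎

**Condition (5) is not printed in [1], and the statement is false without it.** Section 5 gives counterexamples, and shows that $9/98$ cannot be replaced by any number above $9/49$. The omission comes from the restatement of [2] in [1], which loses the hypothesis $K\rho'\le9/121$. The argument in [1] uses $\rho'=6\rho/\gamma$. With the hypothesis restored, it therefore covers $K\le\frac3{242}\cdot\frac\gamma\rho$. The range (5) is more than seven times as large.

The main contribution is the proof. It keeps the three-stage outline of [1] and replaces the machinery in each stage.

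| Task | Used in [1] | Used here |
|---|---|---|
| Outlier Pursuit | Oracle problem and dual certificate, via [2] | Two modifications of a minimizer (Lemma 3) |
| Compression by $\Phi$ | Net-based subspace embeddings; theorems on sketched SVD and interference cancellation | One second-moment computation (Lemma 4) |
| Recovery from $Ax$ | Subspace embeddings; the restricted isometry theorem [7] | The same Lemma 4 |
| Column sampling | Two-sided matrix Chernoff bound [8], which rests on Lieb's theorem; hypergeometric tails | One lower tail, proved by calculus (Lemma 5) |

Lemma 3 also improves the condition $k\rho'\le9/121$ of [2] to the optimal $k\rho'<1$. The statement of Lemma 5 is known. We prove it so that nothing is left to a citation.

## 3. Three lemmas

### Outlier Pursuit

**Lemma 3.** *Let $Y=[Y_I\ \ Y_J]$, and let $\Pi$ be the orthogonal projector onto the row space of $Y_I$. Suppose that*
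$$|\Pi e_i|<\lambda\ \text{ for all }i\in I,\qquad\text{and}\qquad\lambda^2|J|<1.$$
*Then every minimizer $(X,E)$ of (OP) has $E_I=0$ and $\operatorname{col}X=\operatorname{col}Y_I$.*

*Proof.* **First modification: move $E_I$ into $X$.** Consider the feasible pair $X'=[Y_I\ \ X_J]$, $E'=[0\ \ E_J]$. Since $Y_I=Y_I\Pi=X_I\Pi+E_I\Pi$,
$$X'=X\begin{pmatrix}\Pi&0\\0&\mathrm{Id}\end{pmatrix}+[E_I\Pi\ \ 0],\qquad E_I\Pi=\sum_{i\in I}E_i(\Pi e_i)^\top .$$
Multiplying by an orthogonal projector does not increase the nuclear norm. Hence
$$\|X'\|_*\le\|X\|_*+\sum_{i\in I}|E_i|\,|\Pi e_i|.$$
The objective thus drops by at least $\sum_{i\in I}(\lambda-|\Pi e_i|)\,|E_i|$. Minimality forces $E_I=0$, so $X_I=Y_I$.

**Second modification: move a rank-one piece of $X$ into $E$.** Suppose that $\operatorname{rank}X>\operatorname{rank}X_I$. Then restriction to the coordinates in $I$ is not injective on the row space of $X$. So this row space contains a unit vector $w$ supported on $J$.

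Take a compact SVD $X=QDW^\top$, and let $\sigma>0$ be the least diagonal entry of $D$. Write $w=Wy$ with $|y|=1$, and put $\Delta=\sigma(Qy)w^\top$. Then
$$X-\Delta=Q(D-\sigma yy^\top)W^\top .$$
The middle factor is positive semidefinite, so its nuclear norm is its trace. Therefore
$$\|X-\Delta\|_*=\|X\|_*-\sigma,\qquad\text{while}\qquad\lambda\|\Delta\|_{1,2}=\lambda\sigma\|w\|_1\le\lambda\sigma\sqrt{|J|}<\sigma .$$
The feasible pair $(X-\Delta,E+\Delta)$ has a smaller objective, which is a contradiction. Thus $\operatorname{col}X=\operatorname{col}X_I=\operatorname{col}Y_I$. ∎

The numbers $|\Pi e_i|^2$ are the leverage scores of $Y_I$. If they are at most $\rho'$ and $|J|=k$, every $\lambda$ with $\rho'<\lambda^2<1/k$ works. This contains the theorem of [2] quoted above.

Projecting a minimizer onto a row space is a familiar device in low-rank representation [9]. The second modification is a primal counterpart of McCoy and Tropp's observation [10] that $\lambda^2$ bounds the leverage scores of an optimal $X$.

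### The kernel of a Johnson–Lindenstrauss matrix

**Lemma 4.** *Let $B$ be a random matrix with $d$ columns. Suppose that each fixed vector fails to be good for $B$ with probability at most $q$. Fix $T\subseteq[d]$ with $|T|=t\ge1$. Then, except with probability at most $e^{5t}(d/t)^{2t}q$,*
$$\|h_T\|_1<\|h_{T^c}\|_1\quad\text{for every nonzero }h\in\ker B.$$
*In particular, taking $T=[d]$, the matrix $B$ is injective except with probability at most $e^{5d}q$.*

*Proof.* Let
$$\mathcal Z=\{z\in\mathbb Z^d:\ \|z_T\|_1\le2t,\ \|z_{T^c}\|_1\le2t\}.$$
A vector in $\mathbb Z^j$ of $\ell_1$ norm at most $2t$ is the sum of a multiset of $2t$ elements of $\{0,\pm e_1,\dots,\pm e_j\}$. There are $\binom{2j+2t}{2t}$ such multisets. Taking $j=t$ and $j=d-t$ gives
$$|\mathcal Z|\le\binom{4t}{2t}\binom{2d}{2t}\le16^t(ed/t)^{2t}\le e^{5t}(d/t)^{2t}.$$
By the union bound, it suffices to prove the conclusion for a fixed $B$ for which every vector in $\mathcal Z$ is good.

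Suppose the conclusion fails. After scaling, some $h\in\ker B$ satisfies $\|h_{T^c}\|_1\le\|h_T\|_1=1$. By Cauchy–Schwarz, $t|h|^2\ge1$.

The vector $h_T$ is a convex combination of the $\pm e_i$ with $i\in T$. The vector $h_{T^c}$ is a convex combination of $0$ and the $\pm e_i$ with $i\notin T$. Draw one vector from each combination according to its weights, and let $\xi$ be their sum. Then
$$\mathbb E\xi=h,\qquad\tau:=\mathbb E|\xi-h|^2\le\mathbb E|\xi|^2\le2 .$$
Let $\xi_1,\dots,\xi_{2t}$ be independent copies of $\xi$, with sum $Z$. The vectors $B\xi_j$ are independent with mean zero, so
$$\mathbb E|BZ|^2=2t\,\mathbb E|B\xi|^2=t\,\mathbb E|B(\xi_1-\xi_2)|^2 .$$
Both $Z$ and $\xi_1-\xi_2$ always lie in $\mathcal Z$, so they are good. Hence
$$\tfrac34\big(4t^2|h|^2+2t\tau\big)=\tfrac34\,\mathbb E|Z|^2\le\tfrac54\,t\,\mathbb E|\xi_1-\xi_2|^2=\tfrac54\cdot2t\tau .$$
This simplifies to $3t|h|^2\le\tau$, which gives $3\le2$, a contradiction. ∎

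The conclusion of Lemma 4 is the standard null space property [11, Chapter 4]. Sampling coordinates in this way is Maurey's empirical method. Oliveira [12] and Lecué and Mendelson [13] used it to extend bounds already known for all sparse vectors. Here we use the fact that the samples lie in one fixed finite set, so no net is needed.

### Sampling columns

The next lemma is a special case of Tropp's matrix Chernoff bound [8]. The proof uses the trace exponential of Ahlswede and Winter [14] and, in the spirit of [15], a differential inequality.

**Lemma 5.** *Let $v_1,\dots,v_n\in\mathbb R^r$ satisfy $\sum_iv_iv_i^\top=\mathrm{Id}$ and $|v_i|^2\le\rho$. Let $S$ contain each index independently with probability $\gamma$, and put $G=\sum_{i\in S}v_iv_i^\top$. Then*
$$\Pr\{\lambda_{\min}(G)\le\gamma/2\}\le re^{-\gamma/(8\rho)}.$$

*Proof.* Put $H_i=\sum_{j\in S\setminus\{i\}}v_jv_j^\top$. For $t\ge0$ define the nonnegative functions
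$$a_i(t)=v_i^\top e^{-tH_i}v_i,\qquad b_i(t)=v_i^\top e^{-t(H_i+v_iv_i^\top)}v_i .$$
We first show that
$$(1-\rho t)\,a_i(t)\le b_i(t)\le a_i(t).\tag{6}$$
Drop the index $i$. The derivative of $s\mapsto v^\top e^{-(t-s)H}e^{-s(H+vv^\top)}v$ is $-a(t-s)b(s)$. Integrating gives
$$b(t)=a(t)-\int_0^ta(t-s)\,b(s)\,ds .$$
In particular, $b\le a$. Diagonalizing $H$ gives $a(t)=\sum_jw_je^{-t\eta_j}$ with $w_j\ge0$. So for $0\le s\le t$,
$$a(0)a(t)-a(t-s)a(s)=\sum_{j<l}w_jw_l\big(e^{-s\eta_j}-e^{-s\eta_l}\big)\big(e^{-(t-s)\eta_j}-e^{-(t-s)\eta_l}\big)\ge0 .$$
The integrand above is therefore at most $a(0)a(t)\le\rho\,a(t)$. This proves (6).

Now let $F(t)=\mathbb E\operatorname{tr}e^{-tG}$. The quantity $v_i^\top e^{-tG}v_i$ equals $b_i(t)$ if $i\in S$, and $a_i(t)$ otherwise. Moreover, $b_i$ is independent of the event $i\in S$. Using $\sum_iv_iv_i^\top=\mathrm{Id}$ and $b_i\le a_i$, we get
$$F(t)\le\sum_i\mathbb E\,a_i(t),\qquad-F'(t)=\mathbb E\operatorname{tr}(Ge^{-tG})=\gamma\sum_i\mathbb E\,b_i(t).$$
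By (6), $F'(t)\le-\gamma(1-\rho t)F(t)$ for $0\le t\le1/\rho$. Since $F(0)=r$, we have $F(t)\le re^{-\gamma(t-\rho t^2/2)}$ on this interval. Markov's inequality at $t=1/(2\rho)$ now gives
$$\Pr\{\lambda_{\min}(G)\le\gamma/2\}\le e^{t\gamma/2}F(t)\le re^{-\gamma/(8\rho)}.\qquad∎$$

## 4. Proof of Theorem 1

We define three events, each of which fails with probability at most $\delta$.

**(a) The matrix $\Phi$ is injective on $\mathcal L+\mathbb RM_i$ for every $i\in O$.**

Let the $r+1$ columns of $Q_i$ be an orthonormal basis of this subspace. Apply Lemma 4 to $B=\Phi Q_i$ with $T=[r+1]$. By (3), the total failure probability over $i\in O$ is at most $k\,e^{5(r+1)}\cdot2e^{-mf}\le\delta$.

**(b) Every nonzero $h\in\ker A$ satisfies $\|h_O\|_1<\|h_{O^c}\|_1$.**

By Lemma 4 with $T=O$, this fails with probability at most $e^{5k}(n/k)^{2k}\cdot2e^{-pf}\le\delta$.

**(c) The matrix $G=\sum_{i\in S}v_iv_i^\top$ has $\lambda_{\min}(G)>\gamma/2$, and $|S|\le\frac32\gamma n$.**

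By Lemma 5, the first part fails with probability at most $re^{-\gamma/(8\rho)}\le\delta/5$. For the second part, note that $n\rho\ge\sum_i|v_i|^2=r\ge1$. Markov's inequality applied to $(3/2)^{|S|}$ gives
$$\Pr\{|S|>\tfrac32\gamma n\}\le(3/2)^{-3\gamma n/2}(1+\gamma/2)^n\le e^{-\gamma n/10}\le e^{-\gamma/(10\rho)}\le\delta/5 .$$

Assume from now on that (a), (b) and (c) hold. The number of measurements is $m|S|+p\le\frac32\gamma mn+p$.

**Step 1 finds $\Phi\mathcal L$.** Put $I=S\setminus O$, $J=S\cap O$ and $R=(V^\top)_I$. Since $v_i=0$ for $i\in O$, we have $RR^\top=G$. So $R$ has rank $r$ by (c). Also $Y_I=(\Phi U\Sigma)R$, and $\Phi U\Sigma$ is injective by (a). Hence $\operatorname{col}Y_I=\Phi\mathcal L$, and the projector onto the row space of $Y_I$ is $\Pi=R^\top G^{-1}R$. For $i\in I$,
$$|\Pi e_i|^2=v_i^\top G^{-1}v_i<2\rho/\gamma\le\lambda^2 .$$
Finally, $\lambda^2|J|\le\lambda^2k<1$. Lemma 3 gives $\operatorname{col}X=\Phi\mathcal L$.

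**Step 2 finds $O$.** We have just shown that $P$ equals the projector $P_\Phi$ onto $(\Phi\mathcal L)^\perp$, which depends only on $\Phi$. For $i\notin O$ we have $M_i\in\mathcal L$, so $P_\Phi\Phi M_i=0$. For $i\in O$, event (a) gives $\Phi M_i\notin\Phi\mathcal L$, so $P_\Phi\Phi M_i\ne0$.

For any fixed $u\ne0$ we have $\phi u\ne0$ almost surely. To see this, choose $j$ with $u_j\ne0$ and condition on all entries of $\phi$ except $\phi_j$. Since $\phi$ is independent of $\Phi$, the support of $x$ is exactly $O$, outside an event of probability zero.

By (b), every nonzero $h\in\ker A$ then satisfies
$$\|x+h\|_1\ge\|x\|_1-\|h_O\|_1+\|h_{O^c}\|_1>\|x\|_1 .$$
So $x$ is the unique minimizer in Step 2, and the output is $O$. ∎

**Remark (the simplified algorithm).** The variant SACOS of [1] measures all of $\Phi M$ and outputs the indices of the nonzero columns of $P\Phi M$. It needs only events (a) and (c), so it is correct with probability at least $1-2\delta$.

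**Remark (fewer sampled columns).** The hypothesis $\lambda^2k<1$ was used only to obtain $\lambda^2|S\cap O|<1$. Suppose instead that $\lambda^2=2\rho/\gamma$ and $k\le1/(5\rho)$. Then
$$\Pr\{\lambda^2|S\cap O|\ge1\}\le2^{-\gamma/(2\rho)}(1+\gamma)^k\le e^{-\gamma/(10\rho)}\le\delta/5 .$$
This fits within the failure probability allowed for (c), so the conclusion of Theorem 1 still holds. Take $\gamma=10\rho\log(5r/\delta)$, assuming this is at most $1$. Then at most $15(n/n_L)\,r\mu\log(5r/\delta)$ sampled columns suffice for up to $n_L/(5r\mu)$ outliers. This is a guarantee of the type obtained in [3, 4].

## 5. Why condition (5) is needed

This section is not used in the proof. In both examples $r=\mu=1$ and $\delta=1/10$. The matrices $\Phi$, $A$ and the vector $\phi$ are independent and Gaussian, with $m$ and $p\ge2$ chosen to satisfy (3) and (4).

**Example 1: $K$ cannot be an arbitrary upper bound.** Let $M=[e_1,\dots,e_1,e_2]$ have $n$ columns, so that $k=1$ and $\rho=1/(n-1)$. Fix $\gamma\in[1/20,1]$ and $c>9/49$, and take $K=\lceil c\gamma/\rho\rceil$. Conditions (1) and (2) hold for large $n$. As $n\to\infty$,
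$$\lambda^2|S|\to\frac9{49c}<1\quad\text{in probability.}$$

Suppose that $\lambda^2|S|<1$. Since $\|X\|_{1,2}\le\sqrt{|S|}\,\|X\|_F\le\sqrt{|S|}\,\|X\|_*$, every feasible pair with $X\ne0$ satisfies
$$\lambda\|Y\|_{1,2}\le\lambda\|X\|_{1,2}+\lambda\|E\|_{1,2}<\|X\|_*+\lambda\|E\|_{1,2}.$$
So the unique minimizer of (OP) is $(0,Y)$, and $x=(\phi\Phi M)^\top$.

Almost surely all entries of this vector are nonzero. Hence $Ax$ is almost surely not a multiple of the last column of $A$, and no feasible vector in Step 2 has support $O$. The success probability therefore tends to $0$. Thus the constant $9/98$ in (5) cannot be replaced by any number above $9/49$.

**Example 2: even $K=k$ can fail if most columns are zero.** Let $k=1000$, $n=4880k$ and $\gamma=1$. Let $M$ have $k$ columns equal to $e_1$, another $k$ columns equal to $e_2$, and all other columns zero.

Either nonzero group can be declared the outliers. Both decompositions have $n_L=1000$ and satisfy (1) and (2) with the same parameters. No algorithm can output each of two different sets with probability at least $1-3\delta=0.7$.

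This is the identifiability obstruction noted in [2]. Here $k\rho=1$, so the example also shows that the condition $k\rho'<1$ obtained from Lemma 3 is optimal.
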